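\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\pd}{PD}

\title[The jumps of the tagged fragment]{A direct proof of the Poisson-Dirichlet law for the jumps of the tagged fragment in the stable height fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
In the height fragmentation of the $\alpha$-stable tree, the ranked jumps of the mass of a tagged fragment follow the Poisson-Dirichlet law with both parameters equal to $1-1/\alpha$. We give a short proof of this theorem, which is due to Uribe Bravo and to Haas, Pitman and Winkel. The proof starts from the definition of the height process and is the same for every $\alpha\in(1,2]$. Removing a piece of the underlying L\'evy path shows that the fragment around a fixed time grows like a stable subordinator as the level is lowered. An average over that time then gives Pitman's sampling formula.
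\end{abstract}
\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Dans la fragmentation par les hauteurs de l'arbre stable d'indice $\alpha$, les sauts ordonn\'es de la masse du fragment marqu\'e suivent la loi de Poisson-Dirichlet dont les deux param\`etres valent $1-1/\alpha$. Nous en donnons une preuve courte, valable pour tout $\alpha\in(1,2]$, qui part de la d\'efinition du processus des hauteurs.
\end{abstract}

\section{Introduction and statement of the results}
\label{intro}

When everything below a rising level is erased from a random tree, what is left breaks into smaller and smaller pieces. This height fragmentation was introduced by Bertoin \cite{ssfrag} for the Brownian tree and by Miermont \cite{heights} for the other stable trees. Uribe Bravo \cite{uribe} followed the piece that contains a uniformly chosen point and proved that the masses it sheds have a Poisson-Dirichlet law. Haas, Pitman and Winkel \cite{hpw} obtained the same law in their study of spinal partitions.

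Outside the Brownian case, the proofs we know of start from a finer description of the stable tree: its finite-dimensional marginals, its dislocation measure, or its decomposition along an ancestral line. The purpose of this note is to show that no such description is needed. We first recall the construction of the fragmentation, which is all that we borrow from the theory of L\'evy trees.

\subsection{The $\alpha$-stable height fragmentation}
\label{construction}

Fix $\alpha\in(1,2]$ and put $\beta=1-1/\alpha$. Let $X$ be the L\'evy process without negative jumps such that $\E(e^{-\lambda X_t})=e^{t\lambda^\alpha}$, and write $\overline X$ and $\underline X$ for its running supremum and infimum. This process oscillates and enters both open half-lines immediately. The local time at zero of $\overline X-X$ is continuous, positive on $(0,\infty)$ and unbounded. It is normalized so that
\begin{equation}
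\label{localtime}
L_s(X)=\lim_{\eps\to0}\frac1\eps\int_0^s\ind{\overline X_r-X_r\le\eps}\,dr
\end{equation}
in probability, uniformly for $s$ in compact sets \cite[Section 1.1]{dlg}.

For fixed $t$, the reversed path $(X_t-X_{(t-s)-})_{s\le t}$ is distributed as $(X_s)_{s\le t}$, by the duality lemma \cite[Lemma II.2]{bertoin}. (Left limits at time $0$ are taken to be $0$.) The height $H_t$ of Le Gall and Le Jan \cite{lglj} is the local time $L_t$ of this reversed path, that is,
\begin{equation}
\label{height}
H_t=\lim_{\eps\to0}\frac1\eps\int_0^t\ind{X_r-\inf_{[r,t]}X\le\eps}\,dr\qquad\text{in probability.}
\end{equation}
We always use the continuous modification of $H$ \cite[Theorem 1.4.3]{dlg}.

The components $(g_i,d_i)$ of $\{H>0\}$ are the excursion intervals of $X-\underline X$, and on each of them $H$ is a functional of the corresponding excursion. Let $\ell_i=d_i-g_i$. By It\^o's excursion theory and scaling, conditionally on all these intervals, each of the processes
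\begin{equation}
\label{excursion}
\bigl(\ell_i^{-\beta}H_{g_i+s\ell_i}\bigr)_{s\in[0,1]}
\end{equation}
has one and the same law, which does not depend on the intervals (see \cite[Section 3.2]{duquesne} and \cite[Section 2]{heights}). A process $\mathbf H$ with this law is the height process of the normalized stable excursion. One may, as in \cite{uribe}, obtain it from the excursion that straddles a given time. The height fragmentation is the family of open sets
\[
F^\alpha_h=\{s\in(0,1):\mathbf H_s>h\},\qquad h\ge0 .
\]
For $\alpha=2$, $\mathbf H$ is $\sqrt2$ times a normalized Brownian excursion. The constant only affects the speed of the fragmentation.

\subsection{The results}

Let $U$ be uniform on $(0,1)$ and independent of $\mathbf H$. The mass $\chi_h$ of the tagged fragment is the length of the component of $F^\alpha_h$ containing $U$, and is zero if there is no such component. The process $\chi$ is right-continuous and decreases from $1$ to $0$. Let $V=(V_1,V_2,\ldots)$ list the sizes $\chi_{h-}-\chi_h$ of its jumps in decreasing order. The following is \cite[Theorem 1]{uribe}; see also \cite[Corollary 10]{hpw}.

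\begin{teo}
\label{main}
For every $\alpha\in(1,2]$, the sequence $V$ has the two-parameter Poisson-Dirichlet distribution $\pd(\beta,\beta)$.
\end{teo}

We deduce it from one identity. For $\ell>0$, let $\chi^{(\ell)}_h=\ell\chi_{h\ell^{-\beta}}$ be the tagged fragment of an excursion of length $\ell$. Given a subordinator $\sigma$ and $a>0$, let $R^a$ be its path read backwards from time $a$:
\[
R^a_h=\sigma_{(a-h)-}\quad\text{for }0\le h<a,\qquad R^a_h=0\quad\text{for }h\ge a .
\]

\begin{pro}
\label{identity}
There are a stable subordinator $\sigma$ of index $\beta$ and a nonzero measure $\mu$ on $(0,\infty)$ such that, for every nonnegative measurable functional $\Phi$ of c\`adl\`ag paths,
\begin{equation}
\label{key}
\int_0^\infty\E\bigl(\Phi(\chi^{(\ell)})\bigr)\,\mu(d\ell)=\int_0^\infty\E\bigl(e^{-\sigma_a}\Phi(R^a)\bigr)\,da .
\end{equation}
\end{pro}

The subordinator on the right is unconditioned, so its jumps form a Poisson process and Theorem \ref{main} reduces to a gamma integral. Neither $\mu$ nor the normalization of $\sigma$ has to be known. Besides the construction in Subsection \ref{construction}, the proof uses the strong Markov property, scaling, the compensation and Mecke formulas, and the sampling formula of the Poisson-Dirichlet law.

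Let us compare this with the earlier arguments. For $\alpha=2$, the theorem is read off in \cite{uribe} from a path transformation of Bertoin and Pitman \cite{pathtrans} and the excursion lengths of the Brownian bridge. For general $\alpha$, that paper takes from \cite{ssfrag,heights} the self-similar Markov property of $\chi$, and then either its Lamperti representation or the law of its lifetime. It identifies $\chi$ as a Doob transform, conditions on the lifetime, and applies a size-biased sampling formula to the resulting bridge. The proof in \cite{hpw} uses the dislocation measure found in \cite{heights}. For $\alpha<2$, both proofs rest on the marginals of the stable tree, which Duquesne and Le Gall \cite[Theorem 3.3.3]{dlg} computed by means of the measure-valued exploration process and its dual.

Once these marginals are granted, there is a quicker way: Marchal's algorithm \cite{marchal} generates their shapes (see also \cite{linebreaking}), and the bushes along its first branch grow like the tables of a Chinese restaurant with parameters $(\beta,\beta)$. Here the work lies in the marginals, since the law of the tree spanned by $n+1$ leaves already contains the sampling formula to be proved.

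The closest precedent is the Bismut decomposition of L\'evy trees (\cite[Theorem 4.5]{levytrees}, \cite[Theorem 2.1]{record}), which is also derived from the exploration process. Nassif \cite{nassif} uses it to study the stable tree near its root, where a stable subordinator of index $\beta$ again appears. Identity \eqref{key} is what that decomposition says about masses, so our contribution is its direct proof and not its statement. Reversing $X$ at a typical time and passing to ladder times is an idea from \cite[Chapter 1]{dlg}, and so is splitting the integral \eqref{height} at a random time. The use of an exponential weight together with the Mecke formula goes back to \cite[Proposition 21]{pitmanyor} and \cite{poissonkingman}. The shortcut is Lemma \ref{excision}, which locates both ends of a fragment on the path of $X$. With it we never need the law of the branch points or of the subtrees, nor the fragmentation property, and $\alpha=2$ needs no separate treatment.

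The representation \cite[Proposition 1]{uribe}, from which that paper derives Theorem \ref{main}, is not used here. It is another consequence of \eqref{key}.

\begin{cor}
\label{doob}
Let $u$ be the potential density of $\sigma$. The process $\chi$, killed on reaching zero, is the Doob transform by $u$ of $1-\sigma$.
\end{cor}

Section \ref{representation} contains the proof of Proposition \ref{identity}, and Section \ref{jumps} those of Theorem \ref{main} and Corollary \ref{doob}. The results of \cite{uribe} on the extinction of the Brownian fragmentation are a separate matter and are not considered.

\section{The representation by a reversed subordinator}
\label{representation}

We construct $\sigma$ in Subsection \ref{subordinator} and show in Subsection \ref{fixedtime} that it measures the fragments of $H$ around a fixed time. In Subsection \ref{average} we integrate over that time.

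\subsection{The subordinator}
\label{subordinator}

Let $Y$ and $Z$ be independent copies of $X$. They will be the past and the future of $X$ as seen from a fixed time. Write $L=L(Y)$ and define
\[
\tau_a=\inf\{s:L_s>a\},\qquad \eta_a=\inf\{s:Z_s<-Y_{\tau_a}\},\qquad \sigma_a=\tau_a+\eta_a .
\]
Since $\tau_a$ is a ladder time of $Y$ and $Z$ has no negative jumps,
\begin{equation}
\label{records}
\overline Y_{\tau_a}=Y_{\tau_a}=-Z_{\eta_a}=-\underline Z_{\eta_a}.
\end{equation}
The processes $\tau$ and $\eta$ start at zero and are finite, nondecreasing and right-continuous.

\begin{lem}
\label{stable}
For fixed $a>0$, the processes $Y'=Y_{\tau_a+\cdot}-Y_{\tau_a}$ and $Z'=Z_{\eta_a+\cdot}-Z_{\eta_a}$ are independent copies of $X$, and $(Y',Z')$ is independent of $(\tau_b,\eta_b)_{b\le a}$. The pair $(\tau,\eta)$ is a L\'evy process, and $\tau$ and $\sigma$ are stable subordinators of index $\beta$.
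\end{lem}

\begin{proof}
For the first assertion, apply the strong Markov property to $Y$ at $\tau_a$ and, conditionally on $Y$, to $Z$ at $\eta_a$. By \eqref{localtime} and \eqref{records},
\begin{equation}
\label{additive}
L_s(Y')=L_{\tau_a+s}-a\qquad\text{for all }s\ge0,
\end{equation}
and $(\tau_{a+\cdot}-\tau_a,\eta_{a+\cdot}-\eta_a)$ is obtained from $(Y',Z')$ as $(\tau,\eta)$ is from $(Y,Z)$. Hence $(\tau,\eta)$ has stationary independent increments.

Now replace $(Y,Z)$ by $c^{-1/\alpha}(Y_{c\,\cdot},Z_{c\,\cdot})$, which has the same law. By \eqref{localtime}, $L_s$ becomes $c^{-\beta}L_{cs}$, so that $(\tau_a,\eta_a)$ becomes $c^{-1}(\tau_{c^\beta a},\eta_{c^\beta a})$. The Laplace exponents of $\tau$ and $\sigma$ are therefore multiples of $q^\beta$. They are not zero, because $\tau_a>0$ by the continuity of $L$.
\end{proof}

\subsection{The fragments around a fixed time}
\label{fixedtime}

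For $t>0$, let $Y\oplus_tZ$ be the path whose value at time $s$ is $Y_t-Y_{(t-s)-}$ if $s\le t$, and $Y_t+Z_{s-t}$ if $s\ge t$. By the duality lemma it is a copy of $X$, and by definition its height at time $t$ is $L_t$.

\begin{lem}
\label{excision}
Fix $t>0$ and take $X=Y\oplus_tZ$. Almost surely, for every $b\in(0,L_t]$, the component of $\{H>L_t-b\}$ that contains $t$ is $(t-\tau_{b-},\,t+\eta_{b-})$.
\end{lem}

\begin{proof}
Fix $a>0$, work on the event $\{a<L_t\}=\{\tau_a<t\}$, and put $v=t-\tau_a$ and $w=t+\eta_a$. We claim that almost surely
\begin{equation}
\label{claim}
H_v=H_w=\min_{[v,w]}H=L_t-a .
\end{equation}
In terms of $X$, equation \eqref{records} says that
\begin{equation}
\label{loop}
X_{v-}=X_w\le X_r\qquad\text{for all }r\in[v,w].
\end{equation}
Cut this piece out of the path: let $X'_s=X_s$ for $s<v$ and $X'_s=X_{s+w-v}$ for $s\ge v$. Then $X'=Y'\oplus_vZ'$, so by Lemma \ref{stable} the process $X'$ is, conditionally on $(v,w)$, a copy of $X$. It therefore has a continuous height process $H'$, for which \eqref{height} holds at any time that is a function of $(v,w)$. By \eqref{additive}, $H'_v=L_v(Y')=L_t-a$.

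Take a rational $s$ and compare the integrals in \eqref{height} for $X$ and for $X'$.
\begin{itemize}
\item If $s<v$, the two paths agree on $[0,s]$, so $H_s=H'_s$.
\item If $v\le s\le w$, then \eqref{loop} gives $\inf_{[r,s]}X=\inf_{[r,v]}X'$ for $r<v$. The part $r<v$ of the integral for $H_s$ is thus the whole integral for $H'_v$, so $H_s\ge H'_v$.
\item If $s>w$, then $\inf_{[w,s]}X<X_w$ by the definition of $\eta_a$. By \eqref{loop}, the integrand for $H_s$ vanishes on $[v,w]$ once $\eps$ is small, and removing this interval does not change $\inf_{[r,s]}X$ for any other $r$. So $H_s=H'_{s-(w-v)}$.
\end{itemize}
Since $H$ and $H'$ are continuous, these three relations give \eqref{claim}.

Almost surely, \eqref{claim} holds for all rational $a\in(0,L_t)$ at once. Letting $a$ increase to $b$, we find that $H>L_t-b$ on $(t-\tau_{b-},t+\eta_{b-})$ and that $H=L_t-b$ at both ends of this interval.
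\end{proof}

\subsection{From a fixed time to a uniform point}
\label{average}

Lebesgue measure on the time axis is uniform inside each excursion of $H$. It remains so if we multiply it by a weight that is constant on each excursion.

\begin{proof}[Proof of Proposition \ref{identity}]
Let $\xi^t_h$ be the length of the component of $\{H>h\}$ containing $t$, or zero if $H_t\le h$, and let $D_t$ be the first zero of $H$ after $t$. We compute
\[
I=\int_0^\infty\E\bigl(e^{-D_t}\Phi(\xi^t)\bigr)\,dt
\]
in two ways. All integrands are nonnegative, so the order of integration is immaterial.

First, $H_t>0$ almost surely for each $t>0$, so the intervals $(g_i,d_i)$ cover almost every $t$. On $(g_i,d_i)$ we have $D_t=d_i$. Conditioning on the intervals and using the law of \eqref{excursion}, we get
\begin{equation}
\label{first}
I=\E\sum_i\ell_ie^{-d_i}\int_0^1\Phi(\xi^{g_i+s\ell_i})\,ds
=\int_0^\infty\E\bigl(\Phi(\chi^{(\ell)})\bigr)\,\nu(d\ell),
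\end{equation}
where $\nu$ is the nonzero measure $\E\sum_i\ell_ie^{-d_i}\delta_{\ell_i}$.

Second, Lemma \ref{excision} shows that $(D_t,\xi^t)$ has the law of $(t+\eta_{L_t-},R^{L_t})$ for each $t$, and in this expression we may use the same pair $(Y,Z)$ for all $t$. The stable subordinator $\tau$ has no drift, so almost every $t$ lies in one of the intervals $(\tau_{a-},\tau_a)$, on which $L_t=a$. Hence
\[
I=\E\sum_{a>0}e^{-\eta_{a-}}\Phi(R^a)\int_{\tau_{a-}}^{\tau_a}e^{-t}\,dt
=\E\sum_{a>0}e^{-\sigma_{a-}}\Phi(R^a)\bigl(1-e^{-(\tau_a-\tau_{a-})}\bigr).
\]
The process $a\mapsto e^{-\sigma_{a-}}\Phi(R^a)$ is predictable in the filtration of $(\tau,\eta)$, since each $a\mapsto R^a_h$ is adapted and left-continuous. The compensation formula \cite[Section O.5]{bertoin} gives
\begin{equation}
\label{second}
I=\kappa\int_0^\infty\E\bigl(e^{-\sigma_a}\Phi(R^a)\bigr)\,da,
\end{equation}
where $\kappa\in(0,\infty)$ is the value at $1$ of the Laplace exponent of $\tau$. Comparing \eqref{first} with \eqref{second} proves \eqref{key} with $\mu=\nu/\kappa$.
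\end{proof}

\section{The jumps of the tagged fragment}
\label{jumps}

It remains to choose $\Phi$ in \eqref{key}. Write $Cq^\beta$ for the Laplace exponent of $\sigma$. Its L\'evy measure is then $\rho(dx)=C\beta x^{-1-\beta}\,dx/\Gamma(1-\beta)$.

\subsection{The sampling formula}

Let $P$ be a random decreasing sequence of nonnegative numbers with sum $1$. Given $P$, colour the integers $1,\ldots,n$ independently, using colour $i$ with probability $P_i$. The probability that the colour classes form a given partition, with blocks of sizes $n_1,\ldots,n_k$, is
\[
p_P(n_1,\ldots,n_k)=\E\sum_{i_1,\ldots,i_k\text{ distinct}}P_{i_1}^{n_1}\cdots P_{i_k}^{n_k}.
\]
These probabilities determine the law of $P$, because the ranked frequencies of the colours converge to $P$ as $n\to\infty$. Write $(x)_m=x(x+1)\cdots(x+m-1)$. For the law $\pd(\beta,\theta)$ they are given by Pitman's formula \cite[Section 3.2]{csp}:
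\[
p_{\beta,\theta}(n_1,\ldots,n_k)=\frac{\prod_{i=1}^{k-1}(\theta+i\beta)}{(\theta+1)_{n-1}}\prod_{j=1}^k(1-\beta)_{n_j-1}.
\]
When $\theta=\beta$, the fraction equals $k!\,\beta^k/(\beta)_n$.

\begin{proof}[Proof of Theorem \ref{main}]
The jump sizes of $R^a$ are those of $\sigma$ on $(0,a)$, and they add up to $R^a_0$ because $\sigma$ has no drift. Apply \eqref{key} to the indicator that the jump sizes of a path do not add up to its initial value. The right-hand side vanishes, so $\sum_iV_i=1$ almost surely.

Next, fix positive integers $n_1,\ldots,n_k$ with sum $n$ and take
\[
\Phi(f)=\sum_{h_1,\ldots,h_k>0\text{ distinct}}\ \prod_{j=1}^k\lvert f_{h_j}-f_{h_j-}\rvert^{n_j}.
\]
The left-hand side of \eqref{key} is $m_n\,p_V(n_1,\ldots,n_k)$, where $m_n=\int\ell^n\,\mu(d\ell)$. The jump sizes of $\sigma$ on $(0,a)$ form a Poisson process of intensity $a\rho$, whose sum is almost surely $\sigma_a$. By the multivariate Mecke formula \cite[Theorem 4.4]{lastpenrose},
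\[
\E\bigl(e^{-\sigma_a}\Phi(R^a)\bigr)
=\E\bigl(e^{-\sigma_a}\bigr)\prod_{j=1}^ka\int_0^\infty x^{n_j}e^{-x}\,\rho(dx)
=e^{-Ca}(Ca\beta)^k\prod_{j=1}^k(1-\beta)_{n_j-1}.
\]
Integrating over $a$, we obtain
\[
m_n\,p_V(n_1,\ldots,n_k)=\frac{k!\,\beta^k}{C}\prod_{j=1}^k(1-\beta)_{n_j-1}
=\frac{(\beta)_n}{C}\,p_{\beta,\beta}(n_1,\ldots,n_k).
\]
Both $p_V$ and $p_{\beta,\beta}$ sum to $1$ over the partitions of $\{1,\ldots,n\}$. Therefore $m_n=(\beta)_n/C$ and $p_V=p_{\beta,\beta}$.
\end{proof}

\subsection{The conditioned subordinator}

The potential density of $\sigma$ is $u(x)=x^{\beta-1}/(C\Gamma(\beta))$ for $x>0$, and $u(x)=0$ for $x\le0$.

\begin{proof}[Proof of Corollary \ref{doob}]
Taking for $\Phi$ a function of the initial value shows that $\mu(d\ell)=e^{-\ell}u(\ell)\,d\ell$. Now fix $h>0$ and take $\Phi(f)=\varphi(f_0)K(f)\ind{f_h>0}$, where $\varphi,K\ge0$ and $K$ depends only on the path up to time $h$. We have $R^a_h>0$ exactly when $a>h$. In that case $(R^a_0-R^a_s)_{s\le h}$ is a copy of $(\sigma_s)_{s\le h}$, and it is independent of $R^a_h$, which has the law of $\sigma_{a-h}$. The right-hand side of \eqref{key} is therefore
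\[
\int_0^\infty\varphi(\ell)e^{-\ell}\,\E\bigl(K(\ell-\sigma)\,u(\ell-\sigma_h)\bigr)\,d\ell .
\]
Since $\varphi$ is arbitrary and the $\sigma$-field on paths is countably generated, for almost every $\ell$ we have
\[
\E\bigl(K(\chi^{(\ell)});\,\chi^{(\ell)}_h>0\bigr)=\E\Bigl(K(\ell-\sigma)\,\frac{u(\ell-\sigma_h)}{u(\ell)}\Bigr)\qquad\text{for all }K .
\]
By scaling, this relation for $(\ell,h)$ is equivalent to the one for $(1,h\ell^{-\beta})$. It thus holds with $\ell=1$ for a dense set of times $h$. This identifies the right-continuous process $\chi$, killed at zero, with the Doob transform.
\end{proof}

\end{document}
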